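# Staying Below the Peaks: Subset Selection for Minimizing Expected Makespan on a Line

Claude

*Autonomous unpublished manuscript*

## Abstract

We are given $n$ intervals on a line of $m$ points, each carrying an independent random size with a known distribution. We must select $t$ of them so that the expected maximum load of a point is as small as possible. The problem arises whenever requests with uncertain demand are accepted in advance and the cost is set by the peak. Gupta, Kumar, Nagarajan and Shen gave an $O(\log\log m)$-approximation and showed that their relaxation has an unbounded integrality gap. This left open whether a constant factor is possible.

We give a randomized polynomial-time constant-factor approximation for arbitrary explicitly given distributions. The main ingredient is a certificate of low expected makespan in which the upper tail of each variable is examined only through a short list of its quantiles. A constant fraction of an optimal solution has such a certificate, and a large certified set can be found by dynamic programming.

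## 1 Introduction

How should one choose among uncertain demands that share a resource? In the version we study there are $n$ tasks. Each occupies an interval of the points $1,\dots,m$ and has a random size, and $t$ of them must be selected before any size is seen. The load of a point is the total size of the selected tasks that contain it. The goal is to minimize the expected largest load, or *expected makespan*. Here are three typical settings.

**Bandwidth reservation.** The points are the links of a path and the tasks are bursty connections. An operator who must admit $t$ connections wants the busiest link to be lightly loaded.

**Advance booking of a cluster.** The points are time slots. A job has a fixed time window and an uncertain memory footprint, and the provider pays for peak usage.

**Charging contracts.** Each customer draws an uncertain amount of power during a booked period, and the supplier's bill depends on the highest total draw.

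Choosing by expected size can be very bad, even for disjoint intervals. Suppose $t$ tasks always have size $1$, while another $t$ have size $t/2$ with probability $1/t$ and size $0$ otherwise. The second group has the smaller means, but its expected makespan exceeds $0.3t$, against $1$ for the first group. Overlapping intervals add a further difficulty, because the loads of different points become dependent.

The problem was studied by Gupta, Kumar, Nagarajan and Shen [GKNS22], who obtained an $O(\log\log m)$-approximation. To our knowledge this is the best previous bound. Their algorithm divides the tasks among $O(\log\log m)$ doubly exponential scales and pays a constant times the optimum for each scale. They also proved that their linear program has an integrality gap of $\Omega(\log^* m)$ on the line, so a constant factor cannot be proved by comparison with it.

### Our contribution

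**A constant factor.** We give a polynomial-time $O(1)$-approximation that selects exactly $t$ tasks and places no restriction on the shape of the distributions (Theorem 1). The constant is enormous, and we have not tried to reduce it.

**Quantile tests at every scale.** Our tests have a parallel in the work of Mehta, Nadav, Psomas and Rubinstein [MNPR20] on selecting variables to *maximize* expected order statistics. They judge each variable by a top quantile, matched with square-root slack to the number of variables it competes with. Their analysis, which adapts [CD15], separates cores from tails along a ladder of such quantiles. We test quantiles at every scale of a hierarchy of intervals, without their hazard rate assumption. All scales share one constant budget, in proportions that vary along the line. A task is admissible if each of its quantiles fits in the combined budget of a corresponding range of scales. A rare large outcome is therefore paid for by several scales together, which removes the constant loss per scale.

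**From a fraction of the tasks to all of them.** The quantile tests discard some tasks. We show that, for any set system, an algorithm that selects $\Omega(t)$ tasks at makespan $O(\mathrm{OPT})$ yields one that selects $t$ tasks at makespan $O(\mathrm{OPT})$.

### Additional related work

For the problem of assigning stochastic jobs to machines, constant factors were obtained in [KRT00] for identical machines and in [GKNS21] for unrelated machines. See also [GI99, DKLN20] for special distributions and [IS20] for other norms. In those problems the machine loads are independent.

Several of our tools are borrowed. Our scores are the effective sizes of [Hui88, KRT00], and Lemma 1 is a variant of the bounds in [KRT00]. The potential argument behind Lemma 4 follows the pattern of generic chaining [Tal21]. The alteration step in Lemma 5 is in the style of [CCKR11], and running the ellipsoid method against a rounding procedure goes back to [CFLP00]. Our proof uses the order of the line, and it does not cover the tree and planar set systems also treated in [GKNS22].

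## 2 Model

Task $j\in[n]$ has a nonempty interval $I_j\subseteq[m]$ and a size $X_j\ge0$. The sizes are independent, and each is given as a list of rational values and probabilities. For $S\subseteq[n]$ let

$$f(S)=\mathbb E\Big[\max_{x\in[m]}\sum_{j\in S:\,x\in I_j}X_j\Big],\qquad \mathrm{OPT}=\min_{|S|=t}f(S).$$

The function $f$ is monotone and subadditive. We say that a task contains, meets, or lies inside a set of points if its interval does.

The maximum load is attained at a left endpoint, so at most $n$ points matter. After adding unused points, we may assume that $m$ is a power of two with $n\le m<2n$.

**Definition 1 (Score).** Let $K\ge4$ and let $Y$ take values in $[0,1]$. The *score* $w_K(Y)$ is $\log_K\mathbb E[K^{Y/10}]$, rounded up to a rational number with error at most $1/(10m)$. In particular, $0\le w_K(Y)\le1$.

## 3 A Constant Approximation for Expected Makespan

**Theorem 1.** *There are an absolute constant $C$ and a randomized polynomial-time algorithm that, with probability at least $1-2^{-n}$, returns a set $T$ of $t$ tasks with $f(T)\le C\cdot\mathrm{OPT}$.*

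Most of the work goes into the following statement, which allows a loss in the number of tasks.

**Theorem 2.** *There are an absolute constant $\kappa>0$ and a deterministic polynomial-time algorithm with the following guarantee. Given tasks with sizes in $[0,1]$ and an integer $1\le t\le m$, it either returns a set $T$ with $\kappa t\le|T|\le t$ and $f(T)\le10^6$, or correctly reports that no set $S$ of $t$ tasks has $f(S)\le1$.*

We outline the reduction here and give the details in Appendix A. First, we guess the scale of the optimum. As in [MNPR20], outcomes above that scale contribute almost additively, so we replace them by a linear cost. Second, we consider a fractional selection $y$ whose expected fractional makespan is small. By monotonicity we can afford all tasks with $y_j\ge1/2$. Third, we collect the missing tasks by calling Theorem 2 repeatedly. Each collected task uses up less than half a unit of $y$, so a constant number of successful calls is enough. A failed call gives an inequality that separates $y$ from the optimal solution.

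## 4 Quantile Based Layouts

This section proves Theorem 2, so all sizes lie in $[0,1]$. Section 4.1 cuts the line at a hierarchy of scales. Section 4.2 defines the certificate, which we call a layout, and Section 4.3 finds a large one. The proofs of the lemmas are in Appendix B.

Scores control the upper tail of a sum in both directions.

**Lemma 1.** *Let $L=\sum_iY_i$ be a sum of at most $m$ independent variables with values in $[0,1]$, and let $K\ge4$.*

*(a) If $\Pr[L>4]\le1/K$, then $\sum_iw_K(Y_i)\le2$.*

*(b) If $\sum_iw_K(Y_i)\le b$, then $\mathbb E(L-z)^+\le10K^{\,b-z/10}$ for every $z$.*

### 4.1 Cutting the line

For $r\ge1$ put $K_r=2^{100^r}$, so that $K_{r+1}=K_r^{100}$. Let $R=O(\log\log m)$ be the least $r$ with $K_r>m$. A *gap* of a set $N\subseteq[m]$ is a maximal nonempty interval disjoint from $N$.

**Definition 2 (Net sequence).** A *net sequence* is a chain $N_1\subseteq N_2\subseteq\cdots\subseteq[m]$ with $|N_r|<K_r^{10}$ for all $r$ and $N_r=[m]$ for $r\ge R$. It *spreads* a set $S$ if, for every $r$, at most $t/K_r$ tasks of $S$ lie inside any one gap of $N_r$. The *level* of a task is the least $r$ such that the task meets $N_r$.

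Note that $N_r$ has at most $K_r^{10}$ gaps. A known set of $t$ tasks is easy to spread. The next lemma spreads most of an unknown good solution, unless the instance is easy.

**Lemma 2.** *In polynomial time we can compute either a set of $t$ tasks with expected makespan at most $70$, or a list of net sequences with the following property. For every $S$ with $|S|=t$ and $f(S)\le1$, some sequence in the list spreads a subset of $S$ of size at least $0.9t$.*

### 4.2 Certifying a low makespan

Fix a net sequence and an *offset* $\rho\in\{3,4,5\}$, and let $\mathcal R=\{\rho,\rho+3,\dots\}\cap[R]$. We use only tasks whose level is in $\mathcal R$, and sums and quantifiers over levels range over $\mathcal R$. For $r\in\mathcal R$ we define the following.

- An *$r$-block* is a gap of $N_{r-2}$, and an *$r$-segment* is a gap of $N_{r-1}$.
- Each $r$-segment is partitioned into single points of $N_{r+1}$ and gaps of $N_{r+1}$. These pieces are its *$r$-cells*.
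- The set of *heights* is $H_r=\{2^{-r},2^{-r+1},\dots,1,2\}$. It has $r+2$ elements.
- For a task $j$ of level $r$ and $s\in H_r$, let $w_{j,s}=w_K(\min\{X_j,s\}/s)$, where $K=\sqrt{K_{r-1}}$.

A task of level $r$ lies inside one $r$-segment. It meets a run of consecutive $r$-cells and contains at least one of them, namely a point of $N_r$. For each $k<r$ it lies inside a single $k$-cell, and that cell is a $(k+3)$-block.

**Definition 3 (Layout).** A *layout* consists of a set $T$ of tasks with levels in $\mathcal R$, a height $s_j\in H_r$ for each $j\in T$ of level $r$, and a *label* $\lambda(c)\in H_r$ for each $r$-cell $c$. The *history* of a task of level $r$ is the sequence $(\sigma_k)_{k<r}$, where $\sigma_k$ is the label of the $k$-cell containing it. We require the following for every $r\in\mathcal R$.

**(L1)** If $j\in T$ has level $r$ and meets the $r$-cell $c$, then $s_j\le\lambda(c)$.

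**(L2)** For every $r$-cell $c$ and every $s\in H_r$, the tasks $j\in T$ of level $r$ and height $s$ that meet $c$ satisfy $\sum_jw_{j,s}\le6$.

**(L3)** If $j\in T$ has level $r$, then its history has sum at most $3$, and it passes the *quantile tests*

$$\Pr\Big[X_j>s_j+\sum_{k\le i<r}\sigma_i\Big]\le\frac{\sqrt{K_{k-1}}}{t}\qquad\text{for all }k\le r.\tag{1}$$

**(L4)** At most $t/K_{r-1}$ tasks of $T$ lie inside any $r$-segment.

Conditions (L1) and (L2) control the cores $\min\{X_j,s_j\}$. Conditions (L3) and (L4) control the tails: in a $k$-segment, the expected number of tasks that exceed their $k$-th threshold is at most $1/\sqrt{K_{k-1}}$.

**Lemma 3 (Soundness).** *Every layout satisfies $f(T)\le10^6$.*

**Lemma 4 (Completeness).** *Suppose that the net sequence spreads $S$, that all tasks of $S$ have levels in $\mathcal R$, and that $f(S)\le1$. Then some layout has at least $|S|-t/20$ tasks.*

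The intuition for Lemma 4 is the following. We label a cell by how much the expected makespan of $S$ drops when we pass from the tasks inside its block to the higher-level tasks inside the cell. These drops telescope. If many cells had a fair chance of receiving more load than their label, one of them would almost surely receive it. The tasks inside that cell would then add their usual contribution on top, and the block would exceed its own expected makespan.

### 4.3 Finding a large layout

**Lemma 5.** *Given a net sequence and an offset, we can compute in polynomial time a layout with at least $1/208$ times as many tasks as the largest layout.*

The algorithm is a dynamic program over segments and histories. Each step solves and rounds a linear program. The rounding loses a constant factor on the tasks of the current level and nothing on those of higher levels, so the losses do not compound.

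### 4.4 Putting everything together

*Proof of Theorem 2.* Let $\kappa=1/(10K_2^{10})$. The algorithm has three stages. Whenever it finds more than $t$ tasks, it keeps only $t$ of them.

1. If some point lies in at least $\kappa t$ tasks whose means sum to at most $1$, return those tasks.
2. Apply Lemma 2. If it produces a set of tasks, return that set.
3. Apply Lemma 5 to every listed net sequence and every offset. Return any resulting layout with at least $\kappa t$ tasks. If there is none, report failure.

Any returned set has expected makespan at most $10^6$, by subadditivity, Lemma 2 and Lemma 3 respectively.

Suppose that $|S|=t$, that $f(S)\le1$, and that we reach the third stage. The tasks of $S$ through any one point have total mean at most $1$, so there are fewer than $\kappa t$ of them. Hence, for any net sequence, at most $t/10$ tasks of $S$ have level at most $2$. By Lemma 2, some listed sequence spreads a set of at least $0.8t$ tasks of $S$ with levels at least $3$. For some offset, at least $t/4$ of them have levels in $\mathcal R$. Lemma 4 gives a layout with at least $t/5$ tasks, and Lemma 5 finds one with at least $t/1040\ge\kappa t$. ∎

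## A Proof of Theorem 1

We use the ellipsoid method in the following standard form [GLS88, Chapter 6].

**Fact 1.** *Suppose that a procedure, given $y\in\mathbb Q^n$, either produces a solution or returns a linear inequality of encoding length at most $\varphi$ that $y$ violates. Then, using $\mathrm{poly}(n,\varphi)$ time and calls to the procedure, we can either obtain a solution or conclude that no point satisfies all the returned inequalities.*

**Step 1: scaling and far tails.** Let $\mu$ be the $t$-th smallest mean. Then $\mu\le\mathrm{OPT}\le t\mu$, and the case $\mu=0$ is trivial. We try each guess $\Gamma=2^i\mu$ with $0\le i\le\lceil\log_2t\rceil$. We will show that any output for the guess $\Gamma$ has expected makespan $O(\Gamma)$, and that there is an output whenever $\Gamma\ge\mathrm{OPT}$. The smallest successful guess is then at most $2\,\mathrm{OPT}$, which proves the theorem.

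Fix a guess and rescale so that $\Gamma=1/2$. Put $X_j'=X_j\mathbf 1[X_j\le1]$ and $e_j=\mathbb E[X_j-X_j']$, and let $f'$ be the expected makespan for the sizes $X'_j$. Writing $e(T)=\sum_{j\in T}e_j$, every set $T$ satisfies

$$f(T)\le f'(T)+e(T).\tag{2}$$

Call $S$ *feasible* if $|S|=t$, $f'(S)\le1$ and $e(S)\le1$. If $\mathrm{OPT}\le1/2$, then an optimal set $S$ is feasible. Indeed, $f'(S)\le f(S)$. Also, by Markov's inequality, all sizes in $S$ are at most $1$ with probability at least $1/2$. Considering the disjoint events that $j$ is the only task of $S$ with size above $1$, we get $f(S)\ge e(S)/2$.

**Step 2: sampling.** Draw $10n^3$ independent samples of the vector $X'$. Let $g(y)$ be the sample average of $\max_x\sum_{j:\,x\in I_j}y_jX_j'$. This function is monotone, positively homogeneous, and a maximum of linear functions.

The makespan of a set lies in $[0,n]$ in every sample. By Hoeffding's inequality, $|g(\mathbf 1_T)-f'(T)|>1$ has probability at most $2e^{-20n}$ for each $T$. So with probability at least $1-2^{-n}$ this happens for no set and no guess, and we assume so from now on. The indicator vector of every feasible set then satisfies

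$$y\in[0,1]^n,\qquad\sum_jy_j=t,\qquad\sum_je_jy_j\le1,\qquad g(y)\le2.\tag{3}$$

**Step 3: rounding or cutting.** We describe the procedure for Fact 1. If $y$ violates (3), return a violated linear inequality implied by (3). Otherwise let $A=\{j:y_j\ge1/2\}$. Since $\mathbf 1_A\le2y$, we have $f'(A)\le5$ and $e(A)\le2$. If $|A|\ge t$, output $t$ of its tasks.

Otherwise put $d=t-|A|$ and $b=\lceil d/2\rceil$, and start with $T=\emptyset$. While $|T|<d$, let $U=[n]\setminus(A\cup T)$, and note that

$$\sum_{j\in U}y_j\ge d-|T|/2>d/2>b-1.$$

Apply Theorem 2 to the tasks $U'=\{j\in U:e_j\le2/b\}$, with sizes $X_j'$ and target $\lceil b/2\rceil$.

If it returns a set $T'$, then $|T'|\ge\kappa d/4$, $f'(T')\le10^6$ and $e(T')\le2$. We add $T'$ to $T$ and continue.

If it reports failure, we return the inequality $\sum_{j\in U}y_j\le b-1$, which $y$ violates. Every feasible $S$ satisfies it. Indeed, fewer than $b/2$ tasks of $S$ have $e_j>2/b$, so $|S\cap U|\ge b$ would give $|S\cap U'|\ge\lceil b/2\rceil$ and contradict the report.

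If no call fails, the loop ends within $\lceil4/\kappa\rceil$ rounds, and we output $t$ tasks of $A\cup T$. By (2) and subadditivity, their expected makespan is at most $7+\lceil4/\kappa\rceil(10^6+2)$.

All returned inequalities have polynomial encoding length and hold for every feasible set. So Fact 1 yields an output whenever $\Gamma\ge\mathrm{OPT}$. ∎

## B Proofs missing from Section 4

### B.1 Proof of Lemma 1

For (a) we use the stopping argument of Hoffmann-Jørgensen. Add the variables one at a time, and stop when the sum first exceeds $4$. At that moment the sum is at most $5$. The sum of the remaining variables is independent of the past and is stochastically dominated by $L$. Hence $\Pr[L>y+5]\le\Pr[L>4]\Pr[L>y]$ for $y\ge0$. By induction $\Pr[L>5i-1]\le K^{-i}$ for all $i\ge1$. Therefore

$$\mathbb E[K^{L/10}]\le\sum_{i\ge0}\Pr[L\ge5i]\,K^{(i+1)/2}\le\frac{\sqrt K}{1-K^{-1/2}}\le K.$$

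By independence, the unrounded scores sum to at most $1$. Rounding adds at most $1/10$.

For (b), put $\theta=(\ln K)/10\ge1/10$. Then $(L-z)^+\le e^{\theta(L-z)}/\theta$ and $\mathbb E[e^{\theta L}]\le K^b$. ∎

### B.2 Proof of Lemma 2

Let $\ell=1+\log_2m$ and $\Lambda=10^4\ell^2$. The dyadic intervals of $[m]$ are the nodes of a binary tree with $\ell$ depths. The *center* of a node is the last point of its left half, or its only point if it is a leaf. Attach each task to the smallest node containing it. The task contains the center of that node, and we also call this point the center of the task.

**Step 1: rich nodes.** For each of the $\ell$ values $q\in\{1,2,4,\dots,m\}$, put $K(q)=\sqrt{\max\{q,\Lambda\}}$. Call a node *$q$-rich* if some $\lceil t/(q\Lambda)\rceil$ tasks attached to it satisfy $\sum_jw_{K(q)}(X_j)\le2$. This can be tested by sorting.

Suppose that, for some $q$, there are $q\Lambda$ nodes of the same depth that are $q$-rich. Their witnessing sets contain at least $t$ tasks in total. The nodes are disjoint and $q\Lambda\le K(q)^4$. So, by Lemma 1(b), these tasks have expected makespan at most

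$$60+K(q)^4\cdot10K(q)^{2-6}=70,$$

and we return $t$ of them.

Otherwise, define a measure $u$ on $[m]$ by placing mass $2t/q$ at the center of each $q$-rich node, for every $q$. Each depth and each $q$ contribute at most $2\Lambda t$, so

$$u([m])\le2\ell^2\Lambda t=2\cdot10^4\ell^4t.\tag{4}$$

**Step 2: the measure dominates most of $S$.** Let $|S|=t$ and $f(S)\le1$. Let $S_v$ be the set of tasks of $S$ attached to the node $v$. If $S_v\neq\emptyset$, the *class* of $v$ is the value $q$ with $t/q\le|S_v|<2t/q$.

A node of class $q\le\Lambda$ is $q$-rich. To see this, note that the tasks of $S_v$ share a point, so their means sum to at most $1$. The $\lfloor|S_v|/\Lambda\rfloor$ smallest means sum to at most $1/\Lambda$. By convexity, the unrounded score of $X_j$ is at most $K(q)\,\mathbb E[X_j]$, so these tasks have total unrounded score at most $1$. One more task and the rounding add at most $0.2$, and $\lceil|S_v|/\Lambda\rceil\ge\lceil t/(q\Lambda)\rceil$.

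Now suppose that $v$ has class $q>\Lambda$ and is not $q$-rich. Then $S_v$ has total score above $2$. By Lemma 1(a), its total size exceeds $4$ with probability more than $1/\sqrt q$. These events are independent for different nodes, and the makespan of $S$ exceeds $4$ with probability at most $1/4$. So there are at most $\sqrt q$ such nodes.

Let $S'$ be obtained from $S$ by removing the tasks of all such nodes. The number removed is at most

$$\sum_{q>\Lambda}\sqrt q\cdot\frac{2t}{q}\le\frac{7t}{\sqrt\Lambda}\le0.1t.$$

For every interval $J$, at most $u(J)$ tasks of $S'$ have their center in $J$.

**Step 3: the fine nets.** Let $r^*\le R$ be the least $r$ with $K_r^2\ge\ell$. For $r^*\le r<R$, scan $[m]$ from left to right. Pick the current point whenever the $u$-mass after the previous pick, including the current point, exceeds $t/K_r$. By (4), we pick at most $2\cdot10^4K_r^9$ points.

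Let $N_r$ be the union of the picks for $r^*,\dots,r$, and put $N_r=[m]$ for $r\ge R$. For all $r\ge r^*$ we then have $|N_r|<K_r^{10}$, and each gap of $N_r$ contains the centers of at most $t/K_r$ tasks of $S'$.

**Step 4: the coarse nets.** For $r<r^*$, imagine scanning only the points of $N_{r^*}$. Pick the current point whenever more than $t/(2K_r)$ tasks of $S'$ have their center after the previous pick and at or before the current point. This picks at most $2K_r$ points. Each resulting gap contains the centers of at most $t/(2K_r)+t/K_{r^*}\le t/K_r$ tasks of $S'$. Let $N_r$ be the union of the picks for $1,\dots,r$. A task inside a gap has its center there, so this net sequence spreads $S'$.

Only Step 4 depends on $S$, and we list all possibilities for it. If $r^*>1$, then $|N_{r^*}|<K_{r^*-1}^{1000}<\ell^{500}$, and Step 4 picks at most $4\sqrt\ell$ points in total. The list therefore has length $2^{O(\sqrt\ell\log\ell)}=O(m)$. ∎

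### B.3 Proof of Lemma 3

Let $E_{j,k}$ be the event in (1). Fix a point $x$ that lies in some task of $T$, and let $\bar r$ be the largest level of such a task. For $k\le\bar r$, let $\lambda_k$ be the label of the $k$-cell containing $x$, and put $\lambda_{\rho-3}=1$. By (L3),

$$\sum_{k\le\bar r}\lambda_k\le5\qquad\text{and}\qquad\sum_{k\le\bar r}\lambda_{k-3}\le4.\tag{5}$$

Let $j\in T$ have level $r$ and contain $x$. Its history is $(\lambda_k)_{k<r}$. Its threshold in (1) is $s_j$ for $k=r$, and it grows by $\lambda_{k-3}$ when $k$ is replaced by $k-3$. Since also $X_j\le1$, we get

$$X_j\le\min\{X_j,s_j\}+\sum_{k\le r}\lambda_{k-3}\mathbf 1[E_{j,k}].\tag{6}$$

We bound the two parts separately.

**Cores.** For $p\in N_r$ and $s\in H_r$, let $L_{p,r,s}$ be the sum of $\min\{X_j,s\}/s$ over the tasks of $T$ of level $r$ and height $s$ that contain $p$. If there is such a task, then $\{p\}$ is an $r$-cell, so (L2) applies. Put $z=30000$ and $\Delta=\sum_{p,r,s}(L_{p,r,s}-z)^+$. Since $\sqrt{K_{r-1}}=K_r^{1/200}$, Lemma 1(b) gives

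$$\mathbb E[\Delta]\le\sum_r(r+2)K_r^{10}\cdot10K_r^{(6-3000)/200}\le1.$$

A task of level $r$ through $x$ contains the nearest point of $N_r$ at or to the left of $x$, or the nearest one at or to the right. By (L1), its height is at most $\lambda_r$. So by (5) the cores contribute at most

$$\sum_{r\le\bar r}\ \sum_{s\in H_r,\,s\le\lambda_r}2s(z+\Delta)\le20(z+\Delta)$$

to the load of $x$.

**Tails.** For a $k$-segment $G$, let $D_{k,G}$ count the tasks $j\in T$ inside $G$ for which $E_{j,k}$ occurs. This is a sum of independent indicators. By (L3) and (L4), its mean is at most $K_{k-1}^{-1/2}$. Hence

$$\mathbb E(D_{k,G}-21)^+\le\mathbb E\binom{D_{k,G}}{22}\le K_{k-1}^{-11}.$$

There are at most $K_{k-1}^{10}$ such segments, so $\Delta'=\sum_{k,G}(D_{k,G}-21)^+$ has mean at most $1$. All tasks of level at least $k$ through $x$ lie inside the same $k$-segment. By (5), the second terms of (6) contribute at most $4(21+\Delta')$ to the load of $x$.

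Neither $\Delta$ nor $\Delta'$ depends on $x$. Therefore $f(T)\le20\cdot30001+4\cdot22<10^6$. ∎

### B.4 Proof of Lemma 4

For an $r$-block $B$, let $F(B)$ be the expected makespan of the tasks of $S$ inside $B$. For an $r$-cell $c$, let $M(c)$ be the makespan of the tasks of $S$ inside $c$ whose level exceeds $r$, and put $F(c)=\mathbb E[M(c)]$. The two definitions agree when $c$ is an $(r+3)$-block. If the $r$-cell $c$ lies in the $r$-block $B$, then $0\le F(c)\le F(B)\le1$.

**Claim 1.** *Let $B$ be an $r$-block, and let $A_1,\dots,A_h$ be disjoint nonempty sets of tasks of $S$ inside $B$. Suppose that all tasks of $A_i$ have the same level $r_i$ and contain a common $r_i$-cell $c_i$. Let $E_i$ be the event that $\sum_{j\in A_i}X_j\ge F(B)-F(c_i)+2^{-r}$. Then $\sum_i\Pr[E_i]\le r+1$.*

*Proof.* Order the sets so that $r_1\le r_2\le\cdots\le r_h$. Let $E_i'$ be the event that $E_i$ is the first of these events to occur. It depends only on tasks of level at most $r_i$, so it is independent of $M(c_i)$.

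The tasks of $A_i$ cover all of $c_i$. So on $E_i'$, the makespan of the tasks of $S$ inside $B$ is at least $F(B)-F(c_i)+2^{-r}+M(c_i)$. Let $\pi$ be the probability that no $E_i$ occurs. Taking expectations gives

$$F(B)\ge(1-\pi)\big(F(B)+2^{-r}\big),$$

and thus $\pi\ge2^{-r-1}$. The events $E_i$ are independent, so $\pi\le\exp(-\sum_i\Pr[E_i])$. ∎

For an $r$-cell $c$ in the $r$-block $B$, let $a(c)$ be the least element of $H_r$ that is at least $F(B)-F(c)+2^{-r}$. Then

$$F(B)-F(c)+2^{-r}\le a(c)\le2\big(F(B)-F(c)+2^{-r}\big).\tag{7}$$

For $j\in S$ of level $r$, let $c_j$ minimize $a(c)$ among the $r$-cells contained in $I_j$, and set $s_j=a(c_j)$. We now delete tasks in three steps. Everything below is defined from the original set $S$.

**Step 1: partly covered cells.** For each $r$, each $p\in N_r$ and each $s\in H_r$, consider the tasks of level $r$ and height $s$ that contain $p$. If there are any, their union is an interval. *Mark* the $r$-cells that contain its endpoints. Give every marked $r$-cell the label $2$, and delete all tasks of higher level inside it. Give every other cell the label $a(c)$. Since $S$ is spread, level $r$ causes at most

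$$2(r+2)K_r^{10}\cdot t/K_{r+1}=2(r+2)K_r^{-90}\,t$$

deletions.

To check (L1), let $j$ have level $r$, contain $p\in N_r$, and meet an unmarked $r$-cell $c$. Then $c$ lies inside the union defined by $(r,p,s_j)$. It either equals $\{p\}$ or lies on one side of $p$. So it is contained in a single task of level $r$ and height $s_j$, which gives $a(c)\ge s_j$. For marked cells, (L1) is immediate.

**Step 2: overloaded segments.** Call an $r$-cell $c$ *overloaded* if the tasks of $S$ of level $r$ that contain it satisfy $\sum_jw_{j,a(c)}>2$. By Lemma 1(a), their total size then exceeds $4a(c)$ with probability more than $K_{r-1}^{-1/2}$. Call an $r$-segment overloaded if one of its $r$-cells is.

Fix an $r$-block, and choose one overloaded cell in each of its overloaded segments. The corresponding sets of tasks are disjoint. By (7) and Claim 1, the block has at most $(r+1)\sqrt{K_{r-1}}$ overloaded segments.

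Delete all tasks of level $r$ in overloaded $r$-segments. There are at most $K_{r-2}^{10}=K_{r-1}^{0.1}$ blocks, and each segment holds at most $t/K_{r-1}$ tasks. So level $r$ causes at most $(r+1)K_{r-1}^{-0.4}\,t$ deletions.

To check (L2), fix $s$ and an $r$-cell $c$ in a segment that is not overloaded. A task $j$ of level $r$ and height $s$ that meets $c$ contains $c_j$, and $a(c_j)=s$. It therefore contains one of at most three cells of this segment with $a$-value $s$: the cell $c$ itself, the nearest such cell strictly to its left, or the nearest such cell strictly to its right. Each of them accounts for a total score of at most $2$.

**Step 3: quantile tests.** Let $j\in S$ have level $r$. For $k\le r$, let $B_k$ be the $k$-block containing $j$. For $k<r$, let $\sigma_k$ be the $a$-value of the $k$-cell containing $j$, which is $B_{k+3}$. If $j$ survived Step 1, none of these cells is marked, so $(\sigma_k)_{k<r}$ is its history. Summing (7) along the chain gives

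$$\sum_{k<r}\sigma_k\le2\big(1+\tfrac14\big)\le3\qquad\text{and}\qquad s_j+\sum_{k\le i<r}\sigma_i\ge F(B_k)-F(c_j)+2^{-k}.$$

Apply Claim 1 to a $k$-block, with the singletons $\{j\}$ and the cells $c_j$ of all tasks of $S$ inside it. It shows that the probabilities in their $k$-th tests (1) sum to at most $k+1$. There are at most $K_{k-1}^{0.1}$ such blocks, so at most $(k+1)K_{k-1}^{-0.4}\,t$ tasks fail the $k$-th test. We delete them, and (L3) holds.

Finally, (L4) holds because $S$ is spread. The total number of deletions is at most

$$t\sum_{r\ge3}\Big(2(r+2)K_r^{-90}+2(r+1)K_{r-1}^{-0.4}\Big)\le t/20.\qquad∎$$

### B.5 Proof of Lemma 5

Put $\alpha=1/208$. A *state* is a pair $(G,\sigma)$, where $G$ is an $r$-segment and $\sigma\in\prod_{k<r}H_k$. A *partial layout* for this state chooses tasks inside $G$, their heights, and labels for the cells of level at least $r$ inside $G$. It must satisfy (L1)–(L4) inside $G$ at all levels from $r$ on, with histories that begin with $\sigma$.

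In decreasing order of $r$, we compute for every state a partial layout $T(G,\sigma)$ whose size is at least $\alpha$ times the maximum. The union over all $\rho$-segments, with empty history, then proves the lemma. If the sum of $\sigma$ exceeds $3$, no task is allowed, so we assume that it does not.

**The linear program.** For an $r$-cell $c$ of $G$ and $s\in H_r$, let $V(c,s)$ be the sum of $|T(G',(\sigma,s))|$ over the $(r+3)$-segments $G'\subseteq c$. Introduce a variable $z_{c,s}\ge0$, and write $Z_{c,s}=\sum_{s'\ge s}z_{c,s'}$. Also introduce a variable $y_{j,s}\ge0$ for each task $j$ of level $r$ inside $G$ and each height $s$ with which it passes (1) under $\sigma$. We solve

$$
\begin{aligned}
\max\quad&\sum_{c,s}V(c,s)\,z_{c,s}+\alpha\sum_{j,s}y_{j,s}\\
\text{s.t.}\quad&\sum_sz_{c,s}=1&&\text{for all }c,\\
&\sum_{s'\ge s}y_{j,s'}\le Z_{c,s}&&\text{for all }s\text{ and all }j,c\text{ such that }j\text{ meets }c,\\
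&\sum_{j\text{ meets }c}w_{j,s}\,y_{j,s}\le6Z_{c,s}&&\text{for all }c,s.
\end{aligned}
$$

By (L1)–(L3), a largest partial layout gives a feasible integral point. By induction, the value of that point is at least $\alpha$ times the size of the layout.

**Choosing the labels.** Take an optimal solution, draw $\theta$ uniformly from $(0,1]$, and set $\lambda(c)=\max\{s:Z_{c,s}\ge\theta\}$. Then $\Pr[\lambda(c)=s]=z_{c,s}$.

For a pair $e=(j,s)$, let $b_e$ be the minimum of $Z_{c,s}$ over the cells that $j$ meets. Call $e$ *active* if $b_e/2<\theta\le b_e$. This has probability $b_e/2$, and an active pair satisfies (L1). Put $p_e=y_e/(52b_e)$ for active pairs and $p_e=0$ otherwise. Since $y_e\le b_e$, we have $\mathbb E[p_e]=y_e/104$ in all cases.

We claim that, for every $\theta$,

$$\sum_sp_{j,s}\le\frac2{52}\quad\text{for all }j,\qquad\sum_{j\text{ meets }c}w_{j,s}\,p_{j,s}\le\frac{24}{52}\quad\text{for all }c,s.\tag{8}$$

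For the first bound, let $s_0$ be the least active height of $j$. The second constraint gives $\sum_{s\ge s_0}y_{j,s}\le b_{j,s_0}<2\theta$, and every active pair has $b_e\ge\theta$.

For the second bound, the task of an active pair $(j,s)$ meets a cell $c'$ with $Z_{c',s}<2\theta$. If it also meets $c$, then it meets the nearest such cell at or to the left of $c$, or the nearest one at or to the right. The third constraint at these two cells bounds the sum of $w_{j,s}y_{j,s}$ over these pairs by $24\theta$. Using $b_e\ge\theta$ again proves (8).

**Choosing the tasks.** Given $\theta$, sample each pair $e$ independently with probability $p_e$, and let $\xi_e$ be its indicator. For $e=(j,s)$, let $c(j)$ be the leftmost cell that $j$ meets, and put

$$Q_e=\sum_{s'\ne s}\xi_{j,s'}+\sum_{j'\ne j:\ j'\text{ meets }c(j)}w_{j',s}\,\xi_{j',s}.$$

Keep a sampled pair if $Q_e<1$. The kept pairs belong to distinct tasks. They also satisfy (L2). Indeed, among the kept pairs of height $s$ that meet a given cell, take one whose $c(j)$ is rightmost. All the others meet $c(j)$, so the total score is less than $2$.

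The number of kept pairs is at least $\Phi=\sum_e\xi_e(1-Q_e)$. Given $\theta$, the variable $Q_e$ is independent of $\xi_e$, and by (8) its mean is at most $1/2$. Hence $\mathbb E[\Phi]\ge\sum_ey_e/208$. It follows that the expectation of

$$\Phi+\sum_cV(c,\lambda(c))\tag{9}$$

is at least the value of the linear program.

We can find an outcome at least this good deterministically. There are only polynomially many ranges of $\theta$ to try. For each of them, $\Phi$ is a multilinear quadratic polynomial in $\xi$, so the method of conditional expectations applies.

Let $T(G,\sigma)$ consist of the labels $\lambda(c)$, the kept tasks with their heights, and the partial layouts $T(G',(\sigma,\lambda(c)))$ for all $G'\subseteq c$. Its size is at least (9). If it has more than $\lfloor t/K_{r-1}\rfloor$ tasks, delete the surplus. This enforces (L4) for $G$ and preserves the other conditions. No partial layout exceeds this size, so the guarantee is preserved too.

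**Running time.** There are at most $Rm$ segments and at most $(R+2)!=m^{o(1)}$ histories for each. Every state requires one linear program of polynomial size and a polynomial-time rounding. ∎
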